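# The Isogeometric de Rham Sequence on Trimmed, Non-Matching and Non-Watertight Multipatch Geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a conforming discretisation of the de Rham complex on geometries made of trimmed patches whose parametrisations, knots and degrees need not match. It works in every dimension and for Lipschitz trimming boundaries, and its only unknowns are B-spline coefficients. We prove that it has optimal approximation order and admits local commuting projections, bounded in $L^2$ regardless of how the meshes are cut. On closed surfaces the projections are also bounded in the three trace spaces. The resulting boundary element method for the electric field integral equation is quasi-optimal and has a Calderón preconditioner whose Gram matrix is the identity. If the patches fit together only up to a tolerance $\varepsilon\le ch$, the method remains stable, and the error bound for regular linear outputs grows by $O(\varepsilon)$.

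## 1 Introduction

Isogeometric analysis [22] aims to compute directly on the output of a design system. Boundary element methods suit this aim, because such systems describe a solid by its surface. For electromagnetic problems they require a discrete de Rham complex on that surface. Starting from the spline complex of [10], Buffa, Dölz, Kurz, Schöps, Vázquez and Wolf [7] constructed one on multipatch boundaries and proved optimal estimates in $H^{1/2}$, $\boldsymbol H^{-1/2}_\times(\operatorname{div}_\Gamma)$ and $H^{-1/2}$. On this basis the electric field integral equation (EFIE) was analysed in [15].

That theory assumes untrimmed patches which meet edge to edge, without gaps, and with identical parametrisations, knots and degrees on each interface. Design models generally violate these assumptions. Their patches are trimmed along intersection curves, the two sides of a curve carry unrelated splines, and they fit only up to a tolerance [23]. Imposing conformity on the spline spaces then destroys convergence. Already for two untrimmed patches with no common interior knot, the only common traces are polynomials.

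Parts of this problem have been studied separately. Extended B-splines stabilise a scalar space on one trimmed patch [21, 11], and ghost penalties do so for unfitted complexes on one background mesh [14]. Mortar methods couple non-matching Maxwell discretisations at the price of conformity [2, 5]. Campos Pinto and Schnack [12] obtain local $L^2$-bounded commuting projections for planar untrimmed patches, provided that neighbouring spaces are nested and four patches meet at each interior vertex. We know of no conforming high-order complex with a stability theory on trimmed, non-matching patches.

In this paper we construct one. We match only lowest-order integrals on a coarse mesh of the interfaces. The remaining jump is removed by an explicit correction of the form $dZ+Zd$, supported in a layer of width $h$. This correction commutes with $d$, adds no unknowns, and vanishes on conforming fields. The last property is why it costs no accuracy, even when the interfaces are rough.

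Section 2 defines the complex. Section 3 constructs the projections and proves approximation estimates, which cover volumetric problems as well. Section 4 treats the trace spaces, the EFIE, its preconditioning, and geometries with gaps. Section 5 collects the results, and Appendix A contains a construction on a single patch.

## 2 Spline Complexes on Trimmed Multipatch Geometries

Let $M\subset\mathbb R^N$ be a compact, connected, oriented Lipschitz manifold of dimension $n\ge2$, for instance a closed Lipschitz domain or its boundary. We write $\|\cdot\|$ for the $L^2$-norm and $H\Lambda^k$ for the $k$-forms $u$ with $u,du\in L^2$. If $M$ has a boundary, we either impose no condition there (the *natural case*) or include a vanishing trace on $\partial M$ in the definition of $H\Lambda^k$ (the *essential case*).

### 2.1 Geometric Setting

**Definition 1 (Trimmed Multipatch Geometry).** A trimmed multipatch geometry consists of finitely many bounded Lipschitz domains $D_j\subset\mathbb R^n$ and orientation-preserving bi-Lipschitz maps $F_j\colon\overline{D_j}\to M_j\subset M$. The sets $F_j(D_j)$ are disjoint and the $M_j$ cover $M$.

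We put $\Sigma_j=F_j(\partial D_j)$ and call $\Sigma=\bigcup_j\Sigma_j$ the *seam*. We require a homeomorphism from a finite cubical complex onto $\Sigma$ under which each $\Sigma_j$, and $\partial M$, is the bi-Lipschitz image of a subcomplex.

For a surface, the last requirement says that the patch boundaries meet in finitely many arcs and points. In general a Lipschitz triangulation of the seam suffices, since simplices can be divided into cubes. T-junctions and vertices of any valence are allowed. We identify forms on $M_j$ with their pull-backs to $D_j$.

A form is *flat* if $u,du\in L^\infty$. By the theory of Whitney and Wolfe [25, Chs. IX, X], flat forms can be pulled back under Lipschitz maps $\Phi$. The pull-back is functorial, commutes with $d$, and satisfies $\|\Phi^*u\|_\infty\le C\operatorname{Lip}(\Phi)^k\|u\|_\infty$. In particular, flat forms have flat traces on the cubes of the seam, and Stokes' theorem holds.

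Let $u=(u_j)$ be patchwise flat, with traces $\gamma_ju$ on $\Sigma_j$. On such forms $d$ acts patchwise. In the essential case we add an index $j=0$ with $\Sigma_0=\partial M$ and $\gamma_0u=0$. By Stokes' theorem, $u\in H\Lambda^k$ if and only if the traces on each cube are independent of $j$. We then call $u$ *conforming*.

### 2.2 The Spline Complex on a Trimmed Patch

**Assumption 2 (Knot Vectors).** Each patch has a degree $p_j\ge p\ge1$ and a bi-infinite knot sequence in each coordinate direction. Multiplicities are at most $p_j$, and all nonempty spans have length in $[\theta h,h]$, with $\theta>0$ fixed.

Continuing an open knot vector beyond its patch does not change the splines on the patch. No relation is assumed between the knots and $\partial D_j$, or between the knots of different patches.

Throughout, $h$ is sufficiently small. The constants $c$, $C$, those hidden in $\lesssim$ and $\simeq$, and the threshold for $h$ depend on the geometry, the degrees and $\theta$. They do not depend on the positions of the knots.

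We set $|u|_\omega=\|u\|_{L^\infty(\omega)}+h\|du\|_{L^\infty(\omega)}$. A linear operator $Z$ is *local of order $m$* if
$$|Zu|_{B(x,h)}\lesssim h^m|u|_{B(x,Ch)}\qquad\text{for all }x.$$
Orders add under composition. Traces have order $0$, and $d$ has order $-1$.

We recall the spline complex in the form we need. In one variable let $b_i$ be the B-splines of degree $p_j$, and let $m_i=(\sum_{l>i}b_l)'$, a multiple of a B-spline of degree $p_j-1$. Attach $b_i$ to the $i$-th Greville point and $m_i\,dx$ to the edge between points $i$ and $i+1$. Products give a $k$-form $B_\sigma$ for every $k$-cell $\sigma$ of the Greville mesh. On the coefficients, $d$ acts as the cubical coboundary.

Choose smooth functions $\lambda_i$, supported in $\operatorname{supp}b_i$, with $\int\lambda_ib_l=\delta_{il}$ and $|\lambda_i|\lesssim h^{-1}$. To the edge attach $\int_{-\infty}^x(\lambda_i-\lambda_{i+1})$, which has compact support. Products of these functions define functionals $\lambda_\sigma$. We extend them linearly to chains and obtain
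$$\lambda_\sigma(B_\tau)=\delta_{\sigma\tau},\qquad \lambda_\sigma(du)=\lambda_{\partial\sigma}(u),\qquad |\lambda_\sigma(u)|\lesssim h^{k-n/2}\|u\|_{L^2(\operatorname{supp}\lambda_\sigma)}.\tag{1}$$
Moreover $|B_\sigma|_{\mathbb R^n}\lesssim h^{-k}$, and all supports lie within $Ch$ of $\sigma$.

We use a commuting version of the extended B-splines of [21]. It is proved in Appendix A.

**Lemma 1 (Extended B-Splines).** For each patch there are a subcomplex $X_j$ of the Greville mesh and splines $\tilde B_\sigma$ on $D_j$, $\sigma\in X_j$, with the following properties.

1. Each $\lambda_\sigma$, $\sigma\in X_j$, is supported in $D_j$ at distance more than $h$ from $\partial D_j$. All cells in $D_j$ at distance at least $Ch$ from $\partial D_j$ belong to $X_j$ and satisfy $\tilde B_\sigma=B_\sigma$.
2. $\tilde B_\sigma$ is a combination, with bounded coefficients, of forms $B_\tau$ with $\tau$ within $Ch$ of $\sigma$. For $\sigma,\tau\in X_j$ we have $\lambda_\tau(\tilde B_\sigma)=\delta_{\sigma\tau}$.
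3. The projection $J_ju=\sum_{\sigma\in X_j}\lambda_\sigma(u)\tilde B_\sigma$ commutes with $d$ and reproduces forms with polynomial coefficients of degree less than $p$.
4. On flat forms, $I-J_j=dA_j+A_jd$ with $A_j$ local of order $1$.

Let $W_j^k$ be the range of $J_j$ and $W^k=\prod_jW_j^k$. Operators written without the index $j$ act patchwise.

### 2.3 The Multipatch Spline Complex

Divide all cubes of the seam uniformly into cubes of reference side length $H$, where $1/H\in\mathbb N$. From now on $f$ denotes a cube of this *seam mesh*. For a $k$-form $u$ and a $k$-cube $f\subset\Sigma_j$, let
$$(T_ju)(f)=\int_f\gamma_ju .$$
By Stokes' theorem, $T_jdu$ is the coboundary of $T_ju$.

**Lemma 2 (Control of the Seam Integrals).** There is a constant $\Lambda$ such that the following holds if $\Lambda h\le H\le2\Lambda h$. For every $k$-cube $f\subset\Sigma_j$ there is a $k$-cell $\sigma(j,f)\in X_j$ such that $|\int_f\tilde B_{\sigma(j,f)}|\gtrsim1$ and $\tilde B_{\sigma(j,f)}$ vanishes on all other $k$-cubes of $\Sigma_j$.

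*Proof.* The constants in this paragraph are independent of $\Lambda$. The centre $z$ of $f$ has distance at least $cH$ from $\partial f$ and from the other $k$-cubes of $\Sigma_j$. Extend the coordinates $y_i\in[0,1]$ of $f$ to functions on $\mathbb R^n$ with Lipschitz constant $C/H$. Put
$$\omega=\bigl(1-2|x-z|/(cH)\bigr)_+\,dy_1\wedge\dots\wedge dy_k .$$
Then $\int_f\omega\ge c'$ and $\|d\omega\|_\infty\le CH^{-k-1}$. For large $\Lambda$, the form $A_j\omega$ vanishes near $\partial f$. Hence
$$\Bigl|\int_f(\omega-J_j\omega)\Bigr|=\Bigl|\int_fA_jd\omega\Bigr|\le Ch/H\le c'/2 .$$

Fix $\Lambda$ so large that this holds and that all basis forms occurring in $J_j\omega$ are supported in $B(z,cH)$. Their number and their coefficients are bounded. So one of them has an integral over $f$ that is bounded away from zero. ∎

We fix such an $H\simeq h$. Then
$$R_jc=\sum_{f\subset\Sigma_j}c(f)\Bigl(\int_f\tilde B_{\sigma(j,f)}\Bigr)^{-1}\tilde B_{\sigma(j,f)}$$
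maps cochains into $W_j$. It satisfies $T_jR_j=I$, and $R_jT_j$ is local of order $0$.

The correction is assembled from three explicit operators.

*Contraction.* This is a cubical version of Dupont's homotopy [16]. On a cube with coordinates $y\in[0,1]^m$, let $\iota_i$ denote contraction with $\partial/\partial y_i$. Let $\rho_{i,0}$ and $\rho_{i,1}$ be the maps that replace $y_i$ by $0$ and by $1$. With integration in $y_i$, set
$$\pi_i\phi=(1-y_i)\rho_{i,0}^*\phi+y_i\rho_{i,1}^*\phi,\qquad \mathcal I_i\phi=\pi_i\phi+dy_i\wedge\int_0^1\iota_i\phi,\qquad k_i\phi=\int_0^{y_i}\iota_i\phi-y_i\int_0^1\iota_i\phi .$$
The fundamental theorem of calculus gives $dk_i+k_id=I-\mathcal I_i$, and the $\mathcal I_i$ commute with each other and with $d$. Let $K$ be the average of $\sum_ik_i\mathcal I_1\cdots\mathcal I_{i-1}$ over all orderings of the coordinates. Telescoping, and $\mathcal I_ik_i=0$, give
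$$dK+Kd=I-\mathcal I,\qquad \mathcal IK=0,\qquad\text{where }\mathcal I=\mathcal I_1\cdots\mathcal I_m.\tag{2}$$
Here $\mathcal I$ is the lowest-order interpolant. It preserves the integrals of a $k$-form over the $k$-faces and depends on nothing else.

On a facet $y_i\in\{0,1\}$, the trace of $k_i\phi$ vanishes and that of $\mathcal I_i\phi$ equals that of $\phi$. Also, $K$ is invariant under the symmetries of the cube. Thus $K$ commutes with traces on faces. These identities pass from smooth to flat forms by mollification. So $K$ acts on flat forms on $\Sigma_j$, and it is local of order $1$.

*Blending.* For every cube $f$ choose an index $j(f)$ with $f\subset\Sigma_{j(f)}$. In the essential case take $j(f)=0$ on $\partial M$. Let $N_f=\prod_i(I-\pi_i)$, with $N_f=I$ on a vertex. Then $N_f\phi$ has zero trace on $\partial f$. The operator $I-N_f$ uses only traces on $\partial f$ and is their transfinite interpolant [18].

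Given flat forms $\phi=(\phi_j)$ on the $\Sigma_j$, define $G\phi$ on $\Sigma$ by induction on the dimension:
$$G\phi|_f=N_f\phi_{j(f)}+(I-N_f)(G\phi|_{\partial f}).$$
The form $G\phi$ is single-valued, and $G$ is local of order $0$. If $\phi$ is single-valued, then $G\phi=\phi$. For a $k$-form and a $k$-cube we have $G\phi|_f=\phi_{j(f)}|_f$.

*Lifting.* The flow of a smooth vector field transversal to $\partial D_j$ gives a bi-Lipschitz collar with projection $\varpi_j$ onto $\partial D_j$. Put
$$L_j\phi=\bigl(1-\operatorname{dist}(\cdot,\partial D_j)/h\bigr)_+\,\varpi_j^*\phi .$$
This operator is local of order $0$, and $\gamma_jL_j=I$.

**Definition 3 (Multipatch Spline Complex).** For patchwise flat $u$ let
$$\Psi_ju=K\gamma_ju-GK\gamma u,\qquad \mathcal Cu=u-dL\Psi u-L\Psi\,du .$$
Let $W_\Sigma^k$ consist of those $w\in W^k$ for which $(T_jw)(f)$ is independent of $j$ on every $k$-cube $f$. We define
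$$\mathbb S^k=\mathcal C\,W^k_\Sigma .$$

**Remark 1.** On a surface this takes a simple form. Charges ($k=2$) are extended splines with no constraint and no correction. For currents ($k=1$), the net flux through each arc of the seam mesh must agree on its two sides. The jump of the normal current then has a primitive $\psi$ that vanishes at both ends of the arc. On one side of the arc we subtract the divergence-free current $\mathbf{curl}_\Gamma L\psi$.

**Lemma 3 (Seam Correction).** The operator $\mathcal C$ is local of order $0$, commutes with $d$, and satisfies
$$J\mathcal C=J,\qquad T\mathcal C=T.\tag{3}$$
If $u$ is conforming, then $\mathcal Cu=u$. If $Tu$ is single-valued, then $\mathcal Cu$ is conforming. In particular, $\mathbb S^\bullet$ is a subcomplex of $H\Lambda^\bullet$.

*Proof.* The operator $L\Psi$ has order $1$, and $d\mathcal Cu=du-dL\Psi du=\mathcal Cdu$. The correction is supported within $h$ of $\partial D_j$, so $J\mathcal C=J$ by Lemma 1(1).

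By (2), the form $K\gamma_ju$ has zero integral over all cubes of the dimension equal to its degree. The same then holds for $GK\gamma u$ and $\Psi_ju$, and by Stokes' theorem for $d\Psi_ju$. This gives $T\mathcal C=T$.

For conforming $u$ we have $\Psi u=0$ and $\Psi du=0$. For general $u$, (2) gives
$$\gamma_j\mathcal Cu=\mathcal I\gamma_ju+dGK\gamma u+GK\gamma\,du .$$
The last two terms are independent of $j$, and the first depends only on $T_ju$. Finally, $dW_\Sigma^k\subset W_\Sigma^{k+1}$ by Stokes' theorem. ∎

Call $\sigma\in X_j$ *free* unless $\sigma=\sigma(j,f)$ for some $f$ with $j\ne j(f)$.

**Proposition 1 (Local Basis).** The space $\mathbb S^k$ has a basis $\psi_\sigma$, indexed by the free $k$-cells, with $\lambda_\tau(\psi_\sigma)=\delta_{\sigma\tau}$ for free $\tau$. Each $\psi_\sigma$ is supported within $Ch$ of $\sigma$ and satisfies $|\psi_\sigma|_M\lesssim h^{-k}$. It equals $B_\sigma$ if $\sigma$ has distance at least $Ch$ from the seam. Moreover,
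$$\Bigl\|\sum_\sigma c_\sigma\psi_\sigma\Bigr\|^2\simeq h^{n-2k}\sum_\sigma|c_\sigma|^2 .$$

*Proof.* For $w\in W^k$ put $(Pw)_j=w_j-R_jc_j$, where $c_j(f)=(T_jw)(f)-(T_{j(f)}w)(f)$. Then $P$ is a projection onto $W_\Sigma^k$, local of order $0$, which leaves the free coefficients unchanged. By Lemma 2, an element of $W_\Sigma^k$ whose free coefficients vanish is zero.

So the forms $\psi_\sigma=\mathcal CP\tilde B_\sigma$ span $\mathbb S^k$, and they are biorthogonal to the $\lambda_\tau$ by (3). The norm equivalence follows from bounded overlap and (1). ∎

## 3 Approximation Properties of the Conforming Spaces

### 3.1 Commuting Projections

We first construct a projection for flat forms. It plays the role of the boundary-interpolating operators of [7].

**Proposition 2 (Commuting Interpolation).** Let $Z=dRTA+RTAd$. The operator
$$\tilde\Pi u=\mathcal C\bigl(Ju+Z(u-\mathcal CJu)\bigr)$$
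projects the conforming flat $k$-forms onto $\mathbb S^k$. It is local of order $0$ and commutes with $d$. With $e=u-Ju$,
$$u-\tilde\Pi u=\mathcal C(e-Z\mathcal Ce).\tag{4}$$

*Proof.* The operator $Z$ maps into $W$, has order $0$ and commutes with $d$. From $TR=I$, Stokes' theorem and Lemma 1(4) we get $TZ=T(I-J)$.

By (3), $J(u-\mathcal CJu)=0$. Therefore $w=Ju+Z(u-\mathcal CJu)$ satisfies
$$Tw=TJu+T(u-\mathcal CJu)=Tu .$$
Thus $w\in W_\Sigma^k$ and $\tilde\Pi u\in\mathbb S^k$. If $u=\mathcal Cv$ with $v\in W^k_\Sigma$, then $Ju=v$, and so $\tilde\Pi u=u$. Finally, $\mathcal Cu=u$ gives $u-\mathcal CJu=\mathcal Ce$, which yields (4). ∎

To reach $L^2$ we use a form of de Rham's regularisation, cf. [17].

**Lemma 4 (Regularisation).** There is an operator $S$ from $L^2\Lambda^k$ to the conforming flat forms which commutes with $d$ on $H\Lambda^k$ and satisfies
$$|Su|_{B(x,h)}\lesssim h^{-n/2}\|u\|_{L^2(B(x,Ch))}.\tag{5}$$
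On conforming flat forms, $I-S=dE+Ed$, where $E$ preserves conformity and is local of order $1$.

*Proof.* Take finitely many charts with Lipschitz cut-offs $\chi_a$ such that the interiors of the sets $\{\chi_a=1\}$ cover $M$. In a chart, with a smooth mollifier $\eta$, let
$$\mathcal Mu=\int\eta(y)\,u(\cdot+hy)\,dy,\qquad \mathcal Nu=-h\int\eta(y)\int_0^1\iota_yu(\cdot+thy)\,dt\,dy .$$
Then $I-\mathcal M=d\mathcal N+\mathcal Nd$. In a boundary chart $\{x_n\ge0\}$ we take $\eta$ supported in $\{y_n>0\}$ in the natural case. In the essential case we take it supported in $\{y_n<0\}$ and extend $u$ by zero. Put
$$S_a=I-d\chi_a\mathcal N-\chi_a\mathcal Nd=(1-\chi_a)I+\chi_a\mathcal M-d\chi_a\wedge\mathcal N .$$
The first expression shows that $S_a$ commutes with $d$. The second shows that it is locally bounded in $L^2$ and $L^\infty$. Hence $S_a$ has order $0$ and $\chi_a\mathcal N$ has order $1$.

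Let $S=S_1\cdots S_m$ and $E=\sum_aS_1\cdots S_{a-1}\chi_a\mathcal N$. The homotopy formula follows by telescoping. On each ball of radius $Ch$, one factor of $S$ is the mollifier $\mathcal M$, and this gives (5). ∎

The composition $\tilde\Pi S$ is a smoothed interpolant in the sense of [13], but it is not a projection. Inverting it on $\mathbb S^k$ would destroy locality. We correct it by a homotopy instead, which gives the main result of this section.

**Theorem 1 (Local Bounded Commuting Projections).** On every trimmed multipatch geometry, and for all knots satisfying Assumption 2, there are projections $\Pi\colon L^2\Lambda^k\to\mathbb S^k$, $0\le k\le n$, such that $d\Pi=\Pi d$ on $H\Lambda^k$ and
$$|\Pi u|_{B(x,h)}\lesssim h^{-n/2}\|u\|_{L^2(B(x,Ch))}\qquad\text{for all }x\in M.\tag{6}$$
In particular, $\|\Pi u\|+h\|d\Pi u\|\lesssim\|u\|$.

*Proof.* Let $Qu=\sum_{\sigma\text{ free}}\lambda_\sigma(u)\psi_\sigma$. This is a projection onto $\mathbb S^k$, which need not commute with $d$. By (1), the operator $Qd\,u=\sum_\sigma\lambda_{\partial\sigma}(u)\psi_\sigma$ extends to $L^2$. Both $Q$ and $hQd$ satisfy the bound (5). Define
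$$\Pi=\tilde\Pi\,(S+dEQ+EQd).$$
The bracket takes values in the conforming flat forms, commutes with $d$, and satisfies (5). With Proposition 2 this gives (6) and $d\Pi=\Pi d$.

For $v\in\mathbb S^k$ we have $Qv=v$ and $Qdv=dv$. The bracket therefore maps $v$ to $(S+dE+Ed)v=v$, and $\Pi v=v$. ∎

### 3.2 Convergence Properties

For $u\in H\Lambda^k$ we measure regularity patchwise by
$$\|u\|_s=\sum_j\bigl(\|u_j\|_{H^s(D_j)}+\|du_j\|_{H^s(D_j)}\bigr).$$
If $M$ is closed, then $1\in\mathbb S^0$. In that case (6) and local Poincaré inequalities give
$$\|v-\Pi v\|\lesssim h\|dv\|\qquad\text{for }v\in H\Lambda^0,\tag{7}$$
together with the corresponding local estimate.

**Theorem 2 (Approximation of Optimal Order).** Let $s>n/2$ or $0\le s<1/2$. If $M$ is a closed surface, any $s\ge0$ with $s\ne1/2$ is allowed. Then
$$\|u-\Pi u\|_{H\Lambda}\lesssim h^{\min(s,p)}\|u\|_s\qquad\text{for }u\in H\Lambda^k .$$

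*Proof.* Since $\Pi$ commutes with $d$ and $\|du\|_s\le\|u\|_s$, it suffices to bound the $L^2$-error. By Theorem 1 it is enough to find some approximation of this order in $\mathbb S^k$.

Put $m=\min(s,p)$ and $e=u-Ju$. Extend the coefficients of $u_j$ to $H^s(\mathbb R^n)$ and apply the Bramble–Hilbert lemma on balls of radius $Ch$. With Lemma 1(3) this gives $\|e\|\lesssim h^m\|u\|_s$.

*Case $s>n/2$.* Here $u$ is flat. The same argument with the Sobolev embedding, applied to $u$ and to $du$, gives
$$\sum_B h^n|e|_B^2\lesssim h^{2m}\|u\|_s^2$$
for any family of balls of radius $Ch$ with bounded overlap. The claim follows from (4).

*Case $s<1/2$.* Omit from $Ju$ all terms within $Ch$ of the seam. What remains lies in $\mathbb S^k$. The omitted part is bounded by the $L^2$-norm of $u$ on a layer of width $Ch$. This is $\lesssim h^s\|u\|_s$ by Hardy's inequality in $H^s(D_j)$.

*Closed surfaces, $1/2<s\le1$.* For $k=2$ we have $Ju\in W^2=\mathbb S^2$.

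For $k=1$ let $w=Ju$, and let $[\,\cdot\,]$ denote the jump of the trace across the arcs. The form $u$ has traces in $L^2$ and $[u]=0$. The scaled trace inequality and the Bramble–Hilbert lemma therefore give
$$\|[w]\|_{L^2(\Sigma)}=\|[e]\|_{L^2(\Sigma)}\lesssim h^{s-1/2}\|u\|_s .$$
The definition of $P$ and the Cauchy–Schwarz inequality on each arc yield
$$\|Pw-w\|+h^{1/2}\|[Pw]\|_{L^2(\Sigma)}\lesssim h^{1/2}\|[w]\|_{L^2(\Sigma)} .$$
By Remark 1, $\mathcal CPw-Pw=-dL\psi$, where $\psi$ is the arcwise primitive of $[Pw]$. In collar coordinates,
$$\|dL\psi\|\lesssim h^{-1/2}\|\psi\|_{L^2(\Sigma)}+h^{1/2}\|d\psi\|_{L^2(\Sigma)}\lesssim h^{1/2}\|[Pw]\|_{L^2(\Sigma)} .$$
Hence $\|u-\mathcal CPw\|\lesssim h^s\|u\|_s$.

For $k=0$, apply (7) to $v=u-\Pi u$ and use the case $k=1$. ∎

By density, $\Pi\to I$ strongly in $L^2$ as $h\to0$. Theorems 1 and 2 thus verify the hypotheses of the approximation theory of Hilbert complexes in [1, Sec. 3], and we obtain the following.

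**Corollary 1 (Finite Element Methods).** Let $M$ be the closure of a Lipschitz domain, with natural or essential boundary conditions. Then $\mathbb S^\bullet$ has the cohomology of $H\Lambda^\bullet$ and uniform Poincaré constants. The mixed Galerkin method for the Hodge Laplacian is uniformly stable. The Galerkin eigenvalues of the Hodge Laplacian and of the Maxwell operator converge without spurious modes.

## 4 Approximation Properties in Trace Spaces

Now let $M=\Gamma$ be the connected boundary of a bounded Lipschitz domain $\Omega\subset\mathbb R^3$. We identify forms with their usual proxies, so that $d$ is $\mathbf{curl}_\Gamma$ or $\operatorname{div}_\Gamma$, and write
$$\mathcal X^0=H^{1/2}(\Gamma),\qquad \mathcal X^1=\boldsymbol H^{-1/2}_\times(\operatorname{div}_\Gamma,\Gamma),\qquad \mathcal X^2=H^{-1/2}(\Gamma).$$
We use three standard facts [6, 8, 9].

- **(T1)** The maps $d\colon\mathcal X^k\to\mathcal X^{k+1}$ are bounded, and $H\Lambda^k$ is dense in $\mathcal X^k$. Moreover $\|u\|_{\mathcal X^1}\simeq\|u\|_{\boldsymbol H_\times^{-1/2}}+\|du\|_{\mathcal X^2}$, and $L^2\Lambda^1$ embeds in $\boldsymbol H_\times^{-1/2}$.
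- **(T2)** Every $u\in\mathcal X^1$ splits as $u=d\Phi u+\mathsf Ru$, where $\Phi\colon\mathcal X^1\to\mathcal X^0$ is bounded and $\mathsf R\colon\mathcal X^1\to L^2\Lambda^1$ is compact. This is the trace of the regular decomposition $\boldsymbol H(\mathbf{curl},\Omega)=\nabla H^1+\boldsymbol H^1$.
- **(T3)** The pairing $\int_\Gamma u\wedge v$ identifies $\mathcal X^1$ with its dual.

**Theorem 3 (Stability and Approximation in the Trace Spaces).** For $k=0,1,2$, the projection $\Pi$ extends to a uniformly bounded operator on $\mathcal X^k$, and
$$\|u-\Pi u\|_{\mathcal X^k}\lesssim h^{s+1/2}\|u\|_s,\qquad 0\le s\le p,\quad s\ne\tfrac12 .\tag{8}$$
Moreover,
$$\|v\|_{H\Lambda}\lesssim h^{-1/2}\|v\|_{\mathcal X^1}\qquad\text{for }v\in\mathbb S^1.\tag{9}$$

*Proof. Boundedness.* Let $\Pi'$ be the adjoint of $\Pi$ for the wedge pairing. It is locally bounded in $L^2$, and it commutes with $d$ by Stokes' theorem. On functions, both $\Pi$ and $\Pi'$ are therefore bounded in $L^2$ and $H^1$, hence in $H^{1/2}$. This settles $k=0$ and, by duality, $k=2$. For $u\in H\Lambda^1$ we have
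$$\Pi u=d\Pi\Phi u+\Pi\mathsf Ru,\qquad d\Pi u=\Pi du,\tag{10}$$
so (T1) and (T2) settle $k=1$.

*Approximation.* We show that
$$\|u-\Pi u\|_{\mathcal X^k}\lesssim h^{1/2}\|u\|_{H\Lambda}.\tag{11}$$
Applying this to $u-\Pi u$ and using Theorem 2 gives (8).

For $k=0$, interpolate between (7) and the $H^1$-bound.

For $k=2$, note that $d\Pi'1=0$, so $\Pi'1$ is constant. Testing with an element of $\mathbb S^2$ with nonzero integral shows that $\Pi'1=1$. Thus (7) also holds for $\Pi'$. Interpolation gives $\|v-\Pi'v\|\lesssim h^{1/2}\|v\|_{H^{1/2}}$, and (11) follows by duality.

For $k=1$, take a partition of unity $\chi_i$ with supports of diameter $\lesssim h$ and $|d\chi_i|\lesssim h^{-1}$. Choose bi-Lipschitz discs $\omega_i$ of diameter $\simeq h$, with bounded overlap, that contain the $Ch$-neighbourhoods of these supports for a large $C$. Solving a divergence equation in $\omega_i$ gives
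$$u=d\phi_i+w_i\ \text{ on }\omega_i,\qquad \|w_i\|_{L^2(\omega_i)}\lesssim h\|du\|_{L^2(\omega_i)} .$$
By locality, $\phi=\sum_i\chi_i(I-\Pi)\phi_i$ is well defined. By (7), $\|\phi\|\lesssim h\|u\|_{H\Lambda}$. Furthermore,
$$(I-\Pi)u-d\phi=\sum_i\chi_i(I-\Pi)w_i-\sum_id\chi_i\,(I-\Pi)\phi_i .$$
Since $\sum_id\chi_i=0$, on $\operatorname{supp}\chi_l$ we may replace $\phi_i$ by $\phi_i-\phi_l$ in the last sum. As $d(\phi_i-\phi_l)=w_l-w_i$, the local form of (7) bounds the right-hand side in $L^2$ by $Ch\|du\|$.

It follows that $\|d\phi\|\lesssim\|u\|_{H\Lambda}$, and hence $\|\phi\|_{\mathcal X^0}\lesssim h^{1/2}\|u\|_{H\Lambda}$. Now (T1), together with the case $k=2$ applied to $du$, proves (11).

*Inverse estimate.* By Theorem 1 and interpolation, $\|d\Pi\phi\|\lesssim h^{-1/2}\|\phi\|_{H^{1/2}}$. With (10) this bounds $\|v\|$. On 2-forms, the densities of the functionals $\lambda_\sigma$ are bounded and have gradients $\lesssim h^{-1}$. So $Q$ maps $H^{-1}$ to $L^2$ with norm $\lesssim h^{-1}$, and by interpolation $H^{-1/2}$ to $L^2$ with norm $\lesssim h^{-1/2}$. This bounds $dv=Qdv$. ∎

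### 4.1 The Electric Field Integral Equation

From here on, spaces are complex. On $D_j$ write a 1-form as $u=\hat u_1\,dx_2-\hat u_2\,dx_1$. For a wavenumber $\kappa>0$ let $g(z)=e^{\mathrm i\kappa|z|}/(4\pi|z|)$, and set
$$a_1(u,v)=\sum_{i,j}\int_{D_i}\!\int_{D_j}g(F_ix-F_jy)\;(DF_i\,\hat u)(x)\cdot\overline{(DF_j\,\hat v)(y)}\,dy\,dx,$$
$$a_2(u,v)=\sum_{i,j}\int_{D_i}\!\int_{D_j}g(F_ix-F_jy)\,\operatorname{div}\hat u(x)\,\overline{\operatorname{div}\hat v(y)}\,dy\,dx .$$
Let $a=a_1-\kappa^{-2}a_2$. For an incident field $\boldsymbol e$ that is smooth near $\Gamma$, the EFIE seeks $u\in\mathcal X^1$ with
$$a(u,v)=\ell(v):=-\sum_j\int_{D_j}(\boldsymbol e\circ F_j)\cdot\overline{DF_j\,\hat v}\qquad\text{for all }v\in\mathcal X^1 .$$

The following is known [8, 9]. The form $a_1$ is bounded on $\boldsymbol H_\times^{-1/2}$, and $a_2$ is bounded on $\mathcal X^1$. The form $a_1+\kappa^{-2}a_2$ is a compact perturbation of the coercive form $b$ on $\mathcal X^1$ obtained by replacing $g$ with $1/(4\pi|z|)$. The EFIE and its adjoint are uniquely solvable unless $\kappa^2$ is an interior Maxwell eigenvalue. We exclude these values, and let the constants depend on $\kappa$.

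**Theorem 4 (Quasi-Optimality and Calderón Preconditioning).**

1. The form $a$ satisfies a uniform inf-sup condition on $\mathbb S^1$ in the norm of $\mathcal X^1$. The Galerkin solution $u_h$ exists, is unique, and satisfies, for $s$ as in (8),
$$\|u-u_h\|_{\mathcal X^1}\lesssim\inf_{v\in\mathbb S^1}\|u-v\|_{\mathcal X^1}\lesssim h^{s+1/2}\|u\|_s .$$
2. For the free $k$-cells there are forms $\mu_\sigma\in H\Lambda^{2-k}$, supported within $Ch$ of $\sigma$, which span a complex and satisfy $\int_\Gamma\psi_\tau\wedge\mu_\sigma=\delta_{\sigma\tau}$. For $k=1$ let $\mathsf A_{\sigma\tau}=a(\psi_\tau,\psi_\sigma)$ and $\mathsf B_{\sigma\tau}=b(\mu_\tau,\mu_\sigma)$. Then all eigenvalues of $\mathsf{BA}$ have modulus $\simeq1$.

*Proof.* (1) We use the sign-flip argument of [8]. Suppose the assertion fails. Then there are discretisations with $h\to0$, and $v_h\in\mathbb S^1$ of norm one, for which the norm of $a(v_h,\cdot)$ on $\mathbb S^1$ tends to zero. By Theorem 3 and density, $\Pi\to I$ strongly in $\mathcal X^1$. Every weak limit of $v_h$ thus lies in the kernel of $a$, so $v_h\rightharpoonup0$.

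Put $z_h=v_h-2\mathsf Rv_h$. Then $dz_h=-dv_h$, and
$$a(v_h,z_h)=(a_1+\kappa^{-2}a_2)(v_h,v_h)-2a_1(v_h,\mathsf Rv_h)=b(v_h,v_h)+o(1).$$
The form $\Pi z_h-z_h=2(I-\Pi)\mathsf Rv_h$ is closed, because $d\mathsf Rv_h=dv_h\in\mathbb S^2$. It tends to zero in $L^2$ by compactness of $\mathsf R$, and hence in $\mathcal X^1$. So $a(v_h,\Pi z_h)$ stays away from zero while $\Pi z_h$ is bounded, a contradiction. The error estimate follows from Babuška's lemma and (8).

(2) Let $\mu_\sigma$ represent the functional $u\mapsto\lambda_\sigma(\Pi u)$ in the wedge pairing. Biorthogonality and the support property follow from Theorem 1. These forms span the range of $\Pi'$, which is a subcomplex of $H\Lambda^\bullet$ because $\Pi'$ commutes with $d$.

For coefficient vectors put $|x|=\|\sum x_\sigma\psi_\sigma\|_{\mathcal X^1}$ and $|y|'=\|\mu_y\|_{\mathcal X^1}$, where $\mu_y=\sum y_\sigma\mu_\sigma$. We have $\int u\wedge\mu_y=\int\Pi u\wedge\mu_y$. By (T3) and Theorem 3, this gives $|y|'\simeq\sup_x|x\cdot y|/|x|$.

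As in operator preconditioning [19], part (1) now yields $|\mathsf Ax|'\simeq|x|$, and coercivity yields $|\mathsf By|\simeq|y|'$. Hence $|\mathsf{BA}x|\simeq|x|$. ∎

**Remark 2.** Dual bases for the EFIE are known on matching meshes, in lowest order [4] and in higher order [20]. Preconditioners with a diagonal Gram matrix were constructed for scalar operators in [24]. The forms $\mu_\sigma$ give this property for the whole complex. We have not optimised them for cheap assembly.

### 4.2 Non-Watertight Geometries

Suppose that the design model does not provide the $F_j$, but only maps $\tilde F_j$ with
$$\|\tilde F_j-F_j\|_{W^{1,\infty}(D_j)}\le\varepsilon .$$
Their images may leave gaps, overlap or cross. In parametric coordinates, $\mathbb S^1$ depends only on the $D_j$, the knots, and the identification of the boundary arcs. It is therefore still available. Let $\tilde a$ and $\tilde\ell$ be defined with $\tilde F_j$ in place of $F_j$.

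We treat this as a perturbation in the manner of [3]. The additional point is that the perturbation is discontinuous across the seam.

**Lemma 5 (Consistency).** For small $\varepsilon$ and all $u,v\in H\Lambda^1$,
$$|(a-\tilde a)(u,v)|\lesssim\varepsilon\|u\|_{H\Lambda}\|v\|_{H\Lambda},\qquad |(\ell-\tilde\ell)(v)|\lesssim\varepsilon\|v\| .$$

*Proof.* The second estimate is immediate. The change in the Jacobians contributes $O(\varepsilon)$ to the first. Put $z=F_ix-F_jy$ and $\tilde z=\tilde F_ix-\tilde F_jy$. It remains to show that the kernel $|g(z)-g(\tilde z)|$ has $L^2$-operator norm $\lesssim\varepsilon$.

If $i=j$, then $|z-\tilde z|\lesssim\varepsilon|z|$, so the kernel is $\lesssim\varepsilon/|z|$.

If $i\ne j$, then $|z-\tilde z|\le2\varepsilon$. Where $|z|<4\varepsilon$, we have $|\tilde z|<6\varepsilon$, and the kernel is at most $|z|^{-1}+|\tilde z|^{-1}$. All the maps are bi-Lipschitz, so its integrals in either variable over this region are $\lesssim\varepsilon$.

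Where $|z|\ge4\varepsilon$, the kernel is $\lesssim\varepsilon|z|^{-2}$. Let $\delta$ denote the distance to the boundary of the respective parameter domain. We have $|z|\gtrsim\delta(x)$ and $\int_{\{|z|<r\}}\delta(y)^{-1/2}dy\lesssim r^{3/2}$. Summing over dyadic $r$ gives
$$\int_{D_j}|z|^{-2}\delta(y)^{-1/2}\,dy\lesssim\delta(x)^{-1/2}.$$
The same holds with $x$ and $y$ exchanged, and Schur's test completes the proof. ∎

**Theorem 5 (Convergence on Geometries with Gaps).** There is $c>0$ such that, for $\varepsilon\le ch$, the problem $\tilde a(\tilde u_h,v)=\tilde\ell(v)$ for all $v\in\mathbb S^1$ has a unique solution $\tilde u_h\in\mathbb S^1$. If $\|u\|_s<\infty$ with $s$ as in (8), then
$$\|u-\tilde u_h\|_{\mathcal X^1}\lesssim h^{s+1/2}+\varepsilon h^{-1/2}.$$
Let $q$ be a bounded linear functional on $\mathcal X^1$, such as a value of the far field, and define $z$ by $a(\cdot,z)=q$. If also $\|z\|_s<\infty$, then
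$$|q(u)-q(\tilde u_h)|\lesssim h^{2s+1}+\varepsilon .$$
The constants in these two estimates also depend on $\boldsymbol e$, $\|u\|_s$ and $\|z\|_s$.

*Proof.* By Lemma 5 and (9), the form $a-\tilde a$ has norm $\lesssim\varepsilon/h$ on $\mathbb S^1$. For small $c$, the form $\tilde a$ therefore inherits the inf-sup condition. For $v\in\mathbb S^1$,
$$\tilde a(\tilde u_h-\Pi u,v)=(\tilde\ell-\ell)(v)+a(u-\Pi u,v)+(a-\tilde a)(\Pi u,v).$$
Lemma 5, (8) and (9) give $\|\tilde u_h-\Pi u\|_{\mathcal X^1}\lesssim h^{s+1/2}+\varepsilon h^{-1/2}$. This proves the first estimate. By (9) it also shows that $\|\tilde u_h\|_{H\Lambda}\lesssim1$. Finally,
$$q(u-\tilde u_h)=a(u-\tilde u_h,z-\Pi z)+(\ell-\tilde\ell)(\Pi z)+(\tilde a-a)(\tilde u_h,\Pi z).$$
The first term is $\lesssim h^{2s+1}+\varepsilon h^s$, and the other two are $\lesssim\varepsilon$. ∎

## 5 Conclusion

We have constructed a conforming de Rham complex on trimmed, non-matching patches in any dimension. It has a stable local basis and local $L^2$-bounded commuting projections. On a closed surface and for patchwise smooth fields, Theorem 3 gives
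$$\inf_{v\in\mathbb S^k}\|u-v\|_{\mathcal X^k}\lesssim h^{p+1/2}\|u\|_p,\qquad k=0,1,2 .$$
These are the orders obtained in [7] for untrimmed, matching patches. By Theorems 4 and 5, the Galerkin method for the EFIE attains this order for solutions of that regularity. A design tolerance $\varepsilon\le ch$ enters regular linear outputs as $O(\varepsilon)$.

Several restrictions remain. The meshes are quasi-uniform and of comparable size, the parametrisations are non-degenerate, and the constants depend on the degrees. Within distance $h$ of the trimming boundaries the basis functions are not splines. We have not tried to minimise the ratio $H/h$ or the width of the layer in Lemma 1, and both would matter in an implementation.

## Appendix A

We prove Lemma 1 and drop the index $j$. Let $Y$ be the subcomplex of cells $\tau$ for which $B_\tau$ does not vanish on $D$. Using the method of acyclic carriers, we construct a local retraction of the chains of $Y$ onto those of an inner complex $X$. In Steps 1 and 2 the constants are independent of a large parameter $\beta$, until it is fixed.

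*Step 1: The inner complex.* Let $\delta$ be the signed distance to $\partial D$, positive in $D$, and let $\rho$ be its mollification with radius $\beta h$. Then
$$|\rho-\delta|\le\beta h,\qquad|\nabla\rho|\le1,\qquad|\nabla^2\rho|\le C/(\beta h).$$
Where $\partial D$ is a Lipschitz graph, $\delta$ and hence $\rho$ increase at a rate at least $c$ along the inward graph direction. A partition of unity gives a smooth field $\nu$, independent of $h$ and $\beta$, with $|\nu|\le1$ and $\nu\cdot\nabla\rho\ge c$ in a fixed neighbourhood of $\partial D$.

Let $X$ consist of the cells all of whose vertices satisfy $\rho\ge3\beta h$. For large $\beta$, the supports of their functionals have distance more than $h$ from the complement of $D$.

We claim the following, for $\rho(x)\ge3\beta h$ and $1\le\alpha\le\beta/C$:

> $X$ has a vertex within $Ch$ of $x$. Every cycle of $X$ in $B(x,\alpha h)$, with coefficient sum zero if its dimension is zero, is the boundary of a chain of $X$ in $B(x,C\alpha h)$.

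This is clear outside the fixed neighbourhood of $\partial D$. Inside it, $|\nabla\rho(x)|\ge c$. So there is a signed coordinate vector $e$ with $e\cdot\nabla\rho\ge c/(2n)$ on $B(x,c'\beta h)$.

Take the smallest box of cells containing $B(x,\alpha h)$, and shift it by $C\alpha$ cells in the direction $e$. The shifted box lies in $X$, which gives the vertex. A cell of $X$ sweeps out only cells of $X$ during the shift. The cycle is therefore homologous in $X$ to its translate, and the translate is a boundary in the shifted box.

*Step 2: A retraction.* For a vertex $v$ of $Y$, let $x(v)$ be the first point with $\rho\ge3\beta h$ on the flow line of $\nu$ starting at $v$. If $v$ and $v'$ belong to one cell, their flow lines stay within $Ch$ of each other for times $O(\beta h)$. When one of them has arrived, the other needs a time at most $Ch$ more. Hence $|x(v)-x(v')|\le Ch$.

Put $r_0\tau=\tau$ for $\tau\in X$. For any other vertex $v$ of $Y$, let $r_0v$ be a vertex of $X$ within $Ch$ of $x(v)$. For the other cells, proceed by dimension and use the claim to choose $r_0\tau$ in $X$ with $\partial r_0\tau=r_0\partial\tau$. The radii needed are at most $C^{n+1}h$, so this is possible once $\beta$ is large. We now fix $\beta$.

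Next put $s_0\tau=0$ for $\tau\in X$. For the other cells of $Y$, choose $s_0\tau$ inductively in a box of size $Ch$ of the full mesh such that
$$\partial s_0\tau=\tau-r_0\tau-s_0\partial\tau .$$
The right-hand side is a cycle by induction. Up to shifts of the indices, only finitely many filling problems occur in these constructions. So $r_0$ and $s_0$ can be chosen with bounded coefficients.

*Step 3: Polynomial reproduction.* Let $\mathcal Q$ be the complex of splines that are global polynomials. We view its elements as cochains through their coefficients.

For $\tau\in Y\setminus X$, choose a knot element within $Ch$ of $\tau$ such that all B-splines not vanishing on it belong to cells of $X$. Their coefficients determine a form $q\in\mathcal Q$. By scaling, they also bound its coefficients within distance $Ch$. Hence there is a chain $s_1\tau$ on these cells, with bounded coefficients, such that $q(s_1\tau)=q(s_0\tau)$ for all $q\in\mathcal Q$.

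Put $s_1=0$ on $X$ and $t=s_0-s_1$, and define
$$r=r_0+\partial s_1+s_1\partial=I-\partial t-t\partial .$$
This is a chain map into $X$ that equals the identity on $X$. Since $d\mathcal Q\subset\mathcal Q$, we have $q(r\tau)=q(\tau)$ for all $q\in\mathcal Q$.

Write $r\tau=\sum_\sigma r_{\tau\sigma}\sigma$ and set $\tilde B_\sigma=\sum_{\tau\in Y}r_{\tau\sigma}B_\tau$. Then
$$Ju=\sum_{\tau\in Y}\lambda_{r\tau}(u)B_\tau .$$
Assertions (1)–(3) of the lemma now follow from the relations (1).

*Step 4: The homotopy.* Extend a flat form $u$ to a form $\bar u$ by pulling it back under a Lipschitz retraction of a neighbourhood onto $\overline D$. Let $J^0=J^{(1)}\cdots J^{(n)}$ be the tensor-product projection $v\mapsto\sum_\tau\lambda_\tau(v)B_\tau$.

In the direction $x_i$ we have $I-J^{(i)}=dA^{(i)}+A^{(i)}d$, where $A^{(i)}v=(I-J^{(i)})\int^{x_i}\iota_iv$. This expression does not depend on the constant of integration, so it is local. Define
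$$Au=\sum_iA^{(i)}J^{(1)}\cdots J^{(i-1)}\bar u+\sum_{\tau\in Y}\lambda_{t\tau}(\bar u)B_\tau .$$
On $D$, the first sum contributes $u-J^0\bar u$ to $dAu+Adu$, and the second contributes $J^0\bar u-Ju$. Locally, $\|Au\|_\infty\lesssim h\|u\|_\infty$. Since $dAu=u-Ju-Adu$, the operator $A$ is local of order $1$. ∎
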